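\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\osc}{osc}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Nilsequences and strictly ergodic enveloping groups]
{Nilsequences are the multipliers for strictly ergodic enveloping groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Furstenberg asked for a universal algebra of strictly ergodic distal functions
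on $\Z$. We consider the algebras of strictly ergodic functions which do not
depend on the choice of a base point, and show that the intersection of the
maximal ones is exactly the algebra generated by the nilsequences.
Equivalently, a minimal flow is an inverse limit of nilflows iff multiplication
by it preserves the class of flows with a strictly ergodic enveloping group.
We also show that a skew product on the $2$-torus belongs to this class only
when it is conjugate to an affine map, whereas on the $3$-torus the class
contains a real analytic skew product which is not an inverse limit of
nilflows. It follows that there is no largest algebra of this kind.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{G2} Glasner reports the following question of Furstenberg. Is there an
algebra of strictly ergodic distal functions on $\Z$ which is, in some sense,
universal? He shows that the strictly ergodic distal functions do not form an
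algebra. He also shows that even an irrational rotation has a minimal joining
with a strictly ergodic distal flow which is not uniquely ergodic. Thus, if all
the strictly ergodic distal flows are allowed to compete, not even Bohr's
algebra survives. We will see that the question has a positive answer once the
algebras are required not to depend on a base point.

By a \emph{flow} we mean a compact Hausdorff space $X$ with a homeomorphism $T$.
It is \emph{strictly ergodic} if it is minimal and has only one invariant
probability measure. Its \emph{enveloping semigroup} $E(X)$ is the closure of
$\{T^n\}$ in $X^X$. This is again a flow, and it is a group iff $X$ is distal.
A \emph{nilflow} is a translation on a compact nilmanifold, and a
\emph{pro-nilflow} is an inverse limit of minimal nilflows, with no bound on
the step.

For $f\in\ell^\infty(\Z)$ let $X_f$ be the pointwise closure of the set of
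translates of $f$. We call $f$ strictly ergodic when the flow $X_f$ is.
A \emph{$T$-algebra} is a closed, unital, self-adjoint, translation invariant
subalgebra of $\ell^\infty(\Z)$, and it is \emph{strictly ergodic} if all its
elements are. A $T$-algebra $\Acal$ is \emph{introverted} if $X_f\subset\Acal$
for every $f\in\Acal$. This says that $\Acal$ does not change when the base
point of its Gelfand space $|\Acal|$ is moved.

Let $\Ncal$ be the uniform closure of the set of functions $n\mapsto F(T^nx)$,
where $F$ is a continuous function on a nilflow and $x$ is a point of it.
The almost periodic functions, the Weyl algebra (see \cite{S,G2}) and $\Ncal$
are introverted and strictly ergodic. Every algebra with these two properties
consists of distal functions and is contained in a maximal such algebra.

\begin{thm}\label{main}
For $f\in\ell^\infty(\Z)$ the following are equivalent.
\begin{enumerate}
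\item[(i)] $f\in\Ncal$.
\item[(ii)] $f$ lies in every maximal strictly ergodic introverted $T$-algebra.
\item[(iii)] For every strictly ergodic introverted $T$-algebra $\Acal$, the
introverted $T$-algebra generated by $\Acal$ and $f$ is strictly ergodic.
\end{enumerate}
\end{thm}

Conditions (ii) and (iii) mention neither nilpotent groups nor polynomials nor
cubes. To restate the theorem in terms of flows, let $\Ucal$ be the class of
flows $X$ such that every orbit closure in every power $X^n$ is strictly
ergodic. Since $E(X)$ is the inverse limit of such orbit closures, and has each
of them as a factor,
\[
X\in\Ucal \iff E(X)\ \text{is strictly ergodic}.
\]
We say that $X$ is a \emph{multiplier} if $X\times Y\in\Ucal$ for every
$Y\in\Ucal$.

\begin{thm}\label{mult}
A minimal flow is a multiplier iff it is a pro-nilflow.
\end{thm}

Glasner observed that pro-nilflows belong to $\Ucal$, and constructed one
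strictly ergodic distal flow, on $\T^3$, which does not \cite[Section 4]{G2}.
The next theorem shows that on $\T^2$ failure is the rule, and that
nevertheless $\Ucal$ is larger than the class of pro-nilflows.

\begin{thm}\label{tori}
\begin{enumerate}
\item[(i)] Let $\alpha$ be irrational, $d\in\Z$ and $f\in C(\T,\R)$. The flow
$T(x,y)=(x+\alpha,\,y+dx+f(x))$ on $\T^2$ is in $\Ucal$ iff
$f(x)=v(x+\alpha)-v(x)+c$ for some $v\in C(\T,\R)$ and $c\in\R$.
\item[(ii)] The flow $T(x,y,z)=(x+\sqrt2,\,y+x,\,z+\cos2\pi y)$ on $\T^3$ is
minimal, belongs to $\Ucal$, and is not a pro-nilflow.
\end{enumerate}
\end{thm}

By Theorem \ref{main} a largest strictly ergodic introverted $T$-algebra would
have to be $\Ncal$. Part (ii) therefore gives:

\begin{cor}
There is no largest strictly ergodic introverted $T$-algebra.
\end{cor}

In Section \ref{sec-nil} we show that nilflows are multipliers. For the converse
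we must construct, for a given flow $P\in\Ucal$, a flow in $\Ucal$ which is
measurably, but not topologically, isomorphic to $P$. The difficulty is that
all the self-joinings of the new flow, uncountably many in number, have to be
uniquely ergodic. Section \ref{sec-change} reduces the problem to extensions of
pro-nilflows by the circle or by a simple Lie group. These are treated in
Sections \ref{sec-circle} and \ref{sec-simple}. Theorem \ref{tori} is proved in
Section \ref{sec-tori}.

\begin{rmk}
\begin{enumerate}
\item The model for Theorem \ref{main} is the theorem of L.~Auslander and Hahn
\cite{AH}, which identifies the multipliers for minimality with the point
distal functions. Multipliers for strict ergodicity were introduced in
\cite{G2}. The use of discontinuous transfer functions goes back to
Furstenberg \cite{F}.
\item Host, Kra and Maass \cite{HKM} characterized nilsequences by means of
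cubes, and we rely on their work in Section \ref{sec-nil}. That section is also
related to the work of Gutman and Lian \cite{GL} on strictly ergodic flows whose
measurable and topological nilfactors coincide.
\item Van Den Eeckhaut and Jamneshan \cite{VJ} proved that an ergodic
self-joining of a nilflow which is close to the diagonal is the graph of an
automorphism. Lemma \ref{nilgeo}(i) is a weak form of this, and Lemma
\ref{rigid} is a relative of it which holds throughout $\Ucal$.
\end{enumerate}
\end{rmk}

We end this introduction by deducing Theorem \ref{main} from Theorem \ref{mult}.
The class $\Ucal$ is closed under powers, subflows, factors and inverse limits.
Its members are distal, as their squares are unions of minimal sets. Hence the
multipliers lie in $\Ucal$ and are closed under arbitrary products, subflows,
factors and inverse limits.

For a flow $X$ let $\Acal(X)$ be the $T$-algebra generated by all the functions
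$n\mapsto F(T^nx)$, with $F\in C(X)$ and $x\in X$. It is introverted and
$|\Acal(X)|\cong E(X)$. Every introverted $\Acal$ equals $\Acal(|\Acal|)$, and
$\Acal(X\times Y)$ is generated by $\Acal(X)$ and $\Acal(Y)$. A $T$-algebra is
strictly ergodic iff its Gelfand space is. Indeed, both conditions say that
each function in it has a uniform mean, which is positive when the function is
nonnegative and nonzero. So $\Acal(X)$ is strictly ergodic iff $X\in\Ucal$, and
(iii) says that $X_f$ is a multiplier. The equivalence of (ii) and (iii) follows
from Zorn's lemma. Finally, a point transitive distal flow is minimal, and
$f\in\Ncal$ iff $X_f$ is a pro-nilflow.

\section{Distal flows and nilflows}

We write $O(x)$ for the orbit closure of $x$, and $\lambda_\Omega$, or simply
$\mu$, for the invariant measure of a strictly ergodic flow $\Omega$. We put
$\partial v=v\circ T-v$ and $S_nf=\sum_{j=0}^{n-1}f\circ T^j$. On a metric flow
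\[
D(x,x')=\sup_{n\in\Z}d(T^nx,T^nx').
\]
A Borel map is \emph{essentially continuous} if it agrees a.e.\ with a
continuous map.

We use the following standard facts (see \cite{A,G1}). A distal flow is a union
of minimal sets, and homomorphisms of minimal distal flows are open.
A \emph{$G$-extension} $P\to B$ is the quotient by a compact group $G$ which acts
freely, on the right, by automorphisms of $P$. If $B$ and $\Omega\subset P$ are
minimal and
\[
M(\Omega)=\{g\in G:\Omega g=\Omega\},
\]
then $\Omega\to B$ is an $M(\Omega)$-extension. If $B$ is uniquely ergodic and
the Haar lift of its measure to $P$ is ergodic, then $P$ is uniquely ergodic
(Furstenberg \cite{F}).

\begin{lem}\label{cont}
Let $X,Y$ be metric flows with $X$ minimal and $X\times Y\in\Ucal$. Every Borel
map $\phi:X\to Y$ with $\phi T=T\phi$ a.e.\ is essentially continuous.
\end{lem}

\begin{proof}
The image $\lambda$ of $\mu$ on the graph of $\phi$ is ergodic. So its support
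$V$ is an orbit closure, and is strictly ergodic. Suppose $v\ne v'$ in $V$ lie
over the same point of $X$. By distality $O(v,v')$ misses the diagonal. It
carries an invariant measure, both of whose marginals must be $\lambda$. For
this measure the two points a.s.\ lie on the graph of $\phi$, over the same
point of $X$, and so they are equal. This contradiction shows that $V$ is the
graph of a continuous map.
\end{proof}

Let $W=L/\Lambda$ be a $k$-step nilflow, given by $\tau\in L$. Each of its orbit
closures has the form $Hx$, with $H$ a closed subgroup containing $\tau$, and is
a strictly ergodic nilflow of step at most $k$ \cite{Le,HK}. Thus nilflows and
pro-nilflows are in $\Ucal$. When $W$ is minimal we always take $L$ to be
generated by $\tau$ and the identity component $L^0$. With $L_k$ the $k$th term
of the lower central series, $A=L_k/(L_k\cap\Lambda)$ is then a compact abelian
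group, and $W\to W/A$ is an $A$-extension of a $(k-1)$-step nilflow. A factor of
a pro-nilflow is a pro-nilflow \cite{DDMSY}. The flow $N=|\Ncal|$ is the
universal one: its joining with a nilflow, through the base point of $N$, is
again $N$.

We write $\Sigma X$ for the suspension of $X$. For a minimal nilflow,
$\Sigma W=\hat L/\hat\Lambda$ with $\hat L$ nilpotent, connected and simply
connected, and the suspension flow is given by a one-parameter subgroup. To see
this, write $W$ as a quotient of $\widetilde{L^0}\rtimes_\tau\Z$ and embed this
group in $\hat L=\widetilde{L^0}\rtimes\R$. This is possible because $\Ad\tau$ is
unipotent.

\begin{lem}\label{real}
Let $B$ be a pro-nilflow and $F\in C(B,\R)$.
\begin{enumerate}
\item[(i)] If $F=\partial h \pmod 1$ with $h\in C(B,\T)$, then $F=\partial v+c$
for some $v\in C(B,\R)$ and $c\in\R$.
\item[(ii)] If $F=\partial u$ a.e., with $u\in L^2$ real, and $u \pmod 1$ is
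essentially continuous, then $u$ is essentially continuous.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Extend $h$ to $\Sigma B$ by $h(x,t)=h(x)+tF(x)$, $0\le t\le1$. Up to adding
a continuous real function, $h$ factors through some
$\Sigma W=\hat L/\hat\Lambda$. There it is homotopic to the map induced by a
homomorphism $\chi:\hat L\to\R$ with $\chi(\hat\Lambda)\subset\Z$. So
$h=\chi+v \pmod 1$ with $v$ real and continuous. Comparing the real increments
of the two sides along an orbit segment of length one gives $F=c+\partial v$.

(ii) By (i), $F=\partial v+c$. Here $c=\int F\,d\mu=0$, so $u-v$ is invariant and
hence constant.
\end{proof}

\begin{lem}\label{overN}
Let $P\to N$ be a minimal $G$-extension. If $G$ is finite then it is trivial.
If $G=\T$ then $P$ is a skew product $N\times_f\T$, that is,
$T(x,t)=(Tx,t+f(x))$, where $f\in C(N,\R)$ has mean zero.
\end{lem}

\begin{proof}
The principal bundle $\Sigma P\to\Sigma N$ lies over an inverse limit of compact
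spaces. So it is pulled back from a principal bundle $V\to\hat L/\hat\Lambda$
over the suspension of a nilflow. If $G$ is finite, the components of $V$ are
finite covers of $\hat L/\hat\Lambda$. If $G=\T$, the Euler class defines a
central extension of $\hat\Lambda$ by $\Z$. Its Mal'cev completion is a central
extension of $\hat L$ by $\R$, and $V$ is the corresponding nilmanifold. In both
cases the one-parameter subgroup lifts to a flow on $V$ which commutes with $G$
and acts by translations.

Pulling this flow back, we have two $\R$-actions on $\Sigma P$ which commute
with $G$ and cover the same action on $\Sigma N$. If $G$ is finite they
coincide. If $G=\T$ they differ by a continuous map $\R\times\Sigma N\to\T$
which vanishes at time $0$, and which therefore lifts to $\R$. So on $P$ the map
$T$ is the new time one map $T_0$, followed, when $G=\T$, by a translation by
some $f\in C(N,\R)$.

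Now $(P,T_0)$ is a subflow of $N\times V$. By the universality of $N$ there is a
continuous $T_0$-equivariant section $N\to P$. This proves both assertions,
except for the mean of $f$. The mean can be removed because $N$ has continuous
eigenfunctions with all eigenvalues.
\end{proof}

\begin{lem}\label{nilgeo}
Let $W=L/\Lambda$ be a minimal nilflow.
\begin{enumerate}
\item[(i)] There are $\delta_W>0$ and a compact set of automorphisms of $W$ such
that $D(x,x')\le\delta_W$ implies $x'=ax$ for some $a$ in this set.
\item[(ii)] Let $B$ be a metric pro-nilflow and $J\subset B\times W$ a minimal
set. There is a nilflow factor $W\to W'$ such that $J$ is the full preimage of
its image $J'\subset B\times W'$, and $J'\to B$ is finite to one.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $x'$ is near $x$ then $x'=\exp(\xi)x$ for a unique small $\xi$. If the
two orbits stay close, then by induction $(\Ad\tau)^n\xi$ is the small vector
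attached to $(T^nx,T^nx')$, for every $n\in\Z$. A bounded orbit of a unipotent
map is a fixed point. So $\exp\xi$ commutes with $\tau$.

(ii) Suppose first that $B$ is a nilflow, and write $J=H(b,x)$ with $H$ a closed
subgroup. Let $L'$ be the identity component of $\{g\in L:(e,g)\in H\}$. Since
$J$ maps onto $W$, the projection of $H$ to $L$ contains $L^0$ and $\tau$. Hence
$L'$ is normal in $L$. The map $J\to B$ is a submersion, and the components of
its fibers are the $L'$-orbits. So these orbits are compact, each fiber contains
finitely many of them, and we can take $W'=L'\backslash W$.

In general $B=\varprojlim B_i$. The connected groups $L'_i$ attached to the
images of $J$ in $B_i\times W$ decrease. So they are eventually equal to one
group $L'$, and $W'=L'\backslash W$ has the required properties.
\end{proof}

\begin{lem}\label{perfect}
Let $B'\to B$ be a homomorphism of pro-nilflows, and let $Q\to B$ be a minimal
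$K$-extension with $K=[K,K]$. Then $Q\times_BB'$ is minimal.
\end{lem}

\begin{proof}
$B'$ is obtained from $B$ by joining it with nilflows, hence by abelian group
extensions and inverse limits. So we may assume that $B'\to B$ is an
$A$-extension with $A$ abelian. If $\Omega\subset Q\times_BB'$ is minimal, then
$M(\Omega)\subset K\times A$ projects onto both factors. Its commutator subgroup
is thus $K\times\{e\}$, and so $M(\Omega)=K\times A$.
\end{proof}

\section{Nilflows are multipliers}\label{sec-nil}

For a metric minimal distal flow $Z$ let $Q^0(Z)=Z$, and let
$Q^{k+1}(Z)\subset Z^{2^{k+1}}$ be the closure of
$\{(c,T^nc):c\in Q^k(Z),\ n\in\Z\}$. Here $T$ acts diagonally. We need three
facts from \cite[Theorems 1.2 and 1.3, and Section 4]{HKM} and
\cite[Chapter 12]{HK}.
\begin{enumerate}
\item[(Q1)] $Z$ has a pro-nilflow factor $\pi:Z\to Z_k$ such that $Q^{k+1}(Z)$
is the full preimage of $Q^{k+1}(Z_k)$.
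\item[(Q2)] If $W$ is a minimal $k$-step nilflow, two points of $Q^{k+1}(W)$
which agree in all but one coordinate are equal.
\item[(Q3)] For such a $W$, $Q^k(W)$ is the full preimage of $Q^k(W/A)$.
\end{enumerate}

\begin{lem}\label{nilcont}
Let $Z\in\Ucal$ be metric and minimal, let $W$ be a minimal $k$-step nilflow,
and let $A_0\subset A$ be a closed subgroup. Let $\phi:Z\to W/A_0$ be a Borel
map with $\phi T=T\phi$ a.e., whose composition with $W/A_0\to W/A$ is
essentially continuous. Then $\phi$ is essentially continuous.
\end{lem}

\begin{proof}
The map $c\mapsto O(c)$ on $Q^k(Z)$ is lower semicontinuous, so it has a point
of continuity $c$. Put $\Omega=O(c)$. If $(c,c')\in Q^{k+1}(Z)$, then
$(c,c')=\lim(c_i,T^{n_i}c_i)$, and so $c'\in\Omega$. The converse is clear.
Hence, by (Q1), $\Omega$ is the full preimage of its image
$\bar\Omega\subset Z_k^{2^k}$. Let $\mu=\int\mu_z$ be the disintegration of
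$\mu$ over $Z_k$. The measure
\[
\lambda=\int_{\bar\Omega}\ \bigotimes_\epsilon\mu_{z_\epsilon}\
d\lambda_{\bar\Omega}(z)
\]
is invariant and is carried by $\Omega$. Since $Z\in\Ucal$, it is ergodic.

Apply $\phi$ in each coordinate. The image of $\lambda$ is ergodic, and it is
carried by the preimage of $Q^k(W/A)$, which is $Q^k(W/A_0)$ by (Q3). So it is
carried by a minimal set $\Omega_1\subset Q^k(W/A_0)$. For $b,b'\in\Omega_1$
both $(b,b)$ and $(b,b')$ are in $Q^{k+1}(W/A_0)$. By (Q2), applied to the
$k$-step nilflow $W/A_0$, the coordinate $b_0$ of a point $b\in\Omega_1$ is
therefore determined by its other coordinates.

Thus for $\lambda$-a.e.\ $x$, $\phi(x_0)$ is a function of
$(x_\epsilon)_{\epsilon\ne0}$. But given the image of $x$ in $\bar\Omega$, the
coordinate $x_0$ is independent of the others. So $\phi$ is $\mu_z$-a.e.\
constant for a.e.\ $z$; that is, it factors through $Z_k$. As
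$Z_k\times W/A_0\in\Ucal$, Lemma \ref{cont} completes the proof.
\end{proof}

\begin{thm}\label{nilmult}
Every nilflow, and hence every pro-nilflow, is a multiplier.
\end{thm}

\begin{proof}
We use induction on the step $k$, the case $k=0$ being trivial. We must show
that a minimal set $V\subset Z\times W$ is uniquely ergodic whenever $Z\in\Ucal$
is minimal and $W$ is a minimal $k$-step nilflow. As $Z$ is the inverse limit of
its metric factors, we may assume that it is metric. By induction the image of
$V$ in $Z\times W/A$ is in $\Ucal$, and we replace $Z$ by this image. Then $W/A$
is a factor of $Z$, and $V\to Z$ is an $A_1$-extension for a closed subgroup
$A_1\subset A$.

Let $\lambda$ be an ergodic measure on $V$, and let $A_0\subset A_1$ be its
stabilizer. The image of $\lambda$ in $V/A_0$ is carried by the graph of a Borel
section over $Z$ (see \cite[Chapter 3]{G1}). By Lemma \ref{nilcont} this section
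may be taken continuous. Its graph is then closed and invariant in the minimal
flow $V/A_0$. So $A_0=A_1$, and $\lambda$ is the Haar lift of $\mu$.
\end{proof}

\section{Changing the topology of a group extension}\label{sec-change}

\begin{prop}\label{reduce}
Suppose that some minimal multiplier is not a pro-nilflow. Then there is a
metric minimal multiplier $P$ which is a $G$-extension of a pro-nilflow $B$, and
such that either
\begin{enumerate}
\item[(a)] $G=\T$ and $P=B\times_f\T$, where $f\in C(B,\R)$ has mean zero, or
\item[(b)] $G$ is a compact connected simple Lie group with trivial center.
\end{enumerate}
\end{prop}

\begin{proof}
Join the given multiplier with $N$. By Theorem \ref{nilmult} we get a minimal
multiplier which is a proper extension of $N$. By the structure theorem for
distal extensions, in its nonmetric form \cite{E}, it has a factor $X$ which is
a proper almost periodic extension of $N$. The orbit closure, in a power of $X$,
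of a point which enumerates a fiber of $X\to N$ is a group extension of $N$. It
is again a multiplier. Passing to a Lie quotient of the group, we obtain a
minimal multiplier $P_1$ which is a $G$-extension of $N$, with $G$ a nontrivial
compact Lie group. By Lemma \ref{overN}, applied to $G/G^0$, the group $G$ is
connected. After a further quotient, $G$ is $\T$ or is as in (b).

If $G=\T$ then $P_1=N\times_f\T$ by Lemma \ref{overN}, and $f$ factors through a
metric pro-nilflow $B$. This gives (a).

Otherwise, let $U$ be an open neighborhood of $e\in G$ which contains no
nontrivial subgroup. By compactness, finitely many continuous functions separate
$p$ from $pg$ for all $p\in P_1$ and $g\notin U$. Their translates under $T$ and
$G$ generate a separable algebra. The $G$-invariant part of this algebra is
contained in $C(B)$ for some metric pro-nilflow factor $B$ of $N$. Together with
$C(B)$ the algebra defines a metric factor $P$ of $P_1$, on which $G$ acts
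freely with quotient $B$.
\end{proof}

Let $P\to B$ be a metric minimal $G$-extension with $P\in\Ucal$. A \emph{gauge}
is a Borel map $u:P\to G$ with $u(pg)=g^{-1}u(p)g$. We call it
\emph{compatible} if, for every $n$ and every minimal set $\Omega\subset P^n$,
the map
\[
U_\Omega:\Omega\to G^n/M(\Omega),\qquad
U_\Omega(p_1,\dots,p_n)=(u(p_1),\dots,u(p_n))\,M(\Omega),
\]
is essentially continuous with respect to $\lambda_\Omega$.

\begin{prop}\label{gauge}
If $P$ is a multiplier then every compatible gauge is essentially continuous.
\end{prop}

\begin{proof}
Taking for $\Omega$ the graph of $T$, we see that $u(Tp)u(p)^{-1}$ agrees a.e.\
with a continuous gauge $h$. Put $T'p=(Tp)h(p)$ and $Y=(P,T')$. Then $Y$ is a
$G$-extension of $B$, and so it is distal. The map $\Phi(p)=pu(p)$ commutes with
$G$ and satisfies $\Phi T=T'\Phi$ a.e.

We claim that $Y\in\Ucal$. Let $\Omega\subset P^n$ be a minimal set with image
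$J\subset B^n$. Put $M=M(\Omega)$, and let $U$ be the continuous version of
$U_\Omega$. For $m\in M$ we have $U(pm)=m^{-1}U(p)$. Hence the compact set
\[
\Omega'=\{pg:p\in\Omega,\ g\in U(p)\}
\]
meets each fiber over $J$ in exactly one $M$-orbit. Let $\lambda'$ be the image
of $\lambda_\Omega$ under $\Phi\times\dots\times\Phi$. It is $T'$-invariant,
ergodic and $M$-invariant. It is carried by $\Omega'$ and projects onto
$\lambda_J$. So its support is $\Omega'$, the set $\Omega'$ is $T'$-invariant,
and $\lambda'$ is the Haar lift of $\lambda_J$ to the $M$-extension
$\Omega'\to J$. By Furstenberg's theorem $\Omega'$ is uniquely ergodic. The sets
$\Omega'g$, $g\in G^n$, cover the preimage of $J$, and $J$ can be any minimal
subset of $B^n$. This proves the claim.

Now $P\times Y\in\Ucal$. By Lemma \ref{cont}, $\Phi$ is essentially continuous,
and hence so is $u$.
\end{proof}

To prove Theorem \ref{mult} it remains to construct, in each of the cases (a)
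and (b), a compatible gauge which is not essentially continuous.

\section{Circle extensions are not multipliers}\label{sec-circle}

\begin{thm}\label{circle}
Let $B$ be a metric pro-nilflow and let $f\in C(B,\R)$ have mean zero. If
$P=B\times_f\T$ is minimal, it is not a multiplier.
\end{thm}

\begin{proof}
We may assume that $P\in\Ucal$. Then the product measure is ergodic, so $f$ is
not an $L^2$ coboundary, and the norms $\|S_nf\|_2$ are unbounded. Choose $n_j$
with $\|S_{n_j}f\|_2\ge2^j$, and put $e_j=S_{n_j}f/\|S_{n_j}f\|_2$. These
functions have mean zero and $\|\partial e_j\|_2\to0$. By ergodicity they tend
weakly to $0$. Passing to a subsequence, we may assume that
$|\langle e_i,e_j\rangle|\le2^{-j}$ for $i<j$. Then $c\mapsto\sum c_je_j$ is a
bounded operator from real $\ell^2$ to $L^2$.

Some of these sums are not essentially continuous. (The argument is the one used
for Grothendieck's theorem on subspaces of $L^\infty$.) Otherwise the closed
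graph theorem would give $\|\sum c_je_j\|_\infty\le C\|c\|_2$. Then
$\sum_je_j(x)^2\le C^2$ for every $x$, and integration gives a contradiction.
So there is a function
\[
u=\sum_ja_jS_{n_j}f\in L^2,\qquad \sum_j|a_j|<\infty,
\]
which is not essentially continuous. Since
$\partial u=\sum a_j(f\circ T^{n_j}-f)$ is continuous, Lemma \ref{real}(ii)
shows that $u \pmod 1$ is not essentially continuous either.

Regard $u \pmod 1$ as a gauge on $P$. We check that it is compatible. Let
$\Omega\subset P^n$ be a minimal set over $J\subset B^n$, and let $k\in\Z^n$
annihilate $M(\Omega)$. The function $\sum k_it_i$ on $\Omega$ descends to a
continuous map $h:J\to\T$, and
\[
\partial h=F \pmod 1,\qquad\text{where } F(x_1,\dots,x_n)=\sum_ik_if(x_i).
\]
As $J$ is a pro-nilflow and $F$ has mean zero, Lemma \ref{real}(i) gives
$F=\partial v$ with $v\in C(J,\R)$. Therefore, a.e.\ on $J$,
\[
\sum_ik_iu(x_i)=\sum_ja_jS_{n_j}F=\sum_ja_j(v\circ T^{n_j}-v),
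\]
and the last series converges uniformly. Finitely many such $k$ embed
$\T^n/M(\Omega)$ in a torus, so $U_\Omega$ is essentially continuous. Now apply
Proposition \ref{gauge}.
\end{proof}

\section{Extensions by simple groups are not multipliers}\label{sec-simple}

In this section $G$ is a compact connected simple Lie group with trivial center.
Its Lie algebra $\gfr$ carries the Killing norm, and $G$ carries the
corresponding bi-invariant metric. We use the same letter for an automorphism of
$G$ and for its differential. A $G$-extension $\pi:P\to B$ is \emph{admissible}
if $P\in\Ucal$ is metric and minimal and $B$ is a pro-nilflow. We fix such an
extension, and a $G$-invariant metric $d$ on $P$.

For $E,F\subset P\times P$ we write $E[p]=\{q:(p,q)\in E\}$ and
\[
E\circ F=\{(p,r):(p,q)\in E\text{ and }(q,r)\in F\text{ for some }q\}.
\]
Powers of $E$ refer to this composition. Put
$\Delta_\eta=\{(p,q):D(p,q)\le\eta\}$, a compact invariant set.

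By Lemma \ref{perfect}, the group $M(O(p,q))\subset G\times G$ projects onto
both factors. By Goursat's lemma it is either $G\times G$ or the graph of an
automorphism $\theta_{p,q}$ of $G$. Let $R$ be the set of pairs for which the
second case holds. It is a union of minimal sets, and $\theta$ is constant on
each of them.

In both cases the group is perfect. So Lemma \ref{perfect} shows that for a
minimal set $\Omega=O(p_1,\dots,p_n)$, the projection of $M(\Omega)$ to the
coordinates $i,j$ is $M(O(p_i,p_j))$. Taking $n=3$, we see that $R$ is an
equivalence relation and that
\[
\theta_{p,r}=\theta_{q,r}\theta_{p,q}.
\]
Since $G$ is perfect, a subgroup of a power of $G$ which maps onto each pair of
factors is the whole power. Hence
\begin{equation}\label{mackey}
M(\Omega)=\{g\in G^n:g_j=\theta_{p_i,p_j}(g_i)\text{ whenever }(p_i,p_j)\in R\}.
\end{equation}
Lemma \ref{perfect} also shows that if $\gamma:P\to P'$ is a $G$-equivariant
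homomorphism of admissible extensions, then
\begin{equation}\label{pull}
M(O(p,q))=M(O(\gamma p,\gamma q)).
\end{equation}

Note that $(p,pg)\in R$ and $\theta_{p,pg}(h)=g^{-1}hg$. Let $R_0\subset R$ be
the equivalence relation defined by $\theta=\id$. As $G$ has trivial center, an
$R_0$-class meets each fiber of $\pi$ at most once.

We call a compact set $K\subset R$ \emph{coherent} if $\theta$ is continuous on
$K$; equivalently, if the graph of $\theta$ over $K$ is compact. Inverses,
finite unions and compositions of coherent sets are coherent. Our main task is
to cover $R$ by countably many coherent sets. The first step holds for every
flow in $\Ucal$.

\begin{lem}\label{rigid}
Let $X\in\Ucal$ be metric and minimal. For every $\ep>0$ there is $\delta>0$
such that $\int d\;d\lambda_{O(x,x')}<\delta$ implies $D(x,x')\le\ep$.
\end{lem}

\begin{proof}
Otherwise there are minimal subsets of $X\times X$ on which $D>\ep$ and whose
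integrals tend to $0$. Fix $x_0\in X$. We can write these sets as
$O(x_0,q_jx_0)$, with $q_j$ in the group $E(X)$. Let $\Gamma$ be the countable
group generated by the $q_j$. Let $Z\subset X^\Gamma$ be the orbit closure of
$(qx_0)_{q\in\Gamma}$, and let $\phi_q:Z\to X$ be the coordinate maps. For
$\gamma\in\Gamma$ the point $(\gamma qx_0)_q$ lies in $Z$. So there is an
automorphism $\sigma_\gamma$ of $Z$ with $\phi_q\sigma_\gamma=\phi_{\gamma q}$
for all $q$.

On the set of homomorphisms $Z\to X$ consider the mean distance $d_1$ and the
uniform distance $d_\infty$. Both are preserved by composition with
$\sigma_\gamma$. The metric $d_\infty$ is separable, and its closed balls are
$d_1$-closed. By Lemma \ref{cont} the metric $d_1$ is complete. Apply Baire's
theorem to the $d_1$-closure of $\{\phi_q:q\in\Gamma\}$. Some closed
$d_\infty$-ball of radius $\ep/2$ contains a nonempty relatively $d_1$-open
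subset of it, and this subset contains some $\phi_\gamma$. But
\[
d_1(\phi_\gamma,\phi_{\gamma q_j})=d_1(\phi_e,\phi_{q_j})\to0,\qquad
d_\infty(\phi_\gamma,\phi_{\gamma q_j})=D(x_0,q_jx_0)>\ep ,
\]
a contradiction.
\end{proof}

The next lemma rests on a simple observation. In $l$ steps the support of a
random walk spreads like $l$, while its standard deviation grows only like
$\sqrt l$.

\begin{lem}\label{gap}
There is $\eta_0>0$ with the following property. For every $\eta>0$ there is
$\delta>0$ such that
\[
(p,q)\in R_0\cap\Delta_{\eta_0}\ \text{ and }\ D(\pi p,\pi q)\le\delta
\quad\Longrightarrow\quad D(p,q)\le\eta .
\]
\end{lem}

\begin{proof}
The invariant probability measures on $P\times_BP\cong P\times G$ are the laws
$\lambda_\rho$ of $(p,pg)$, where $p$ and $g$ are independent with laws $\mu$
and $\rho$. Let $\Rcal$ be the set of conjugation invariant $\rho$ for which
$\lambda_\rho$ is a weak$^*$ limit of ergodic self-joinings of $P$.

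\emph{$\Rcal$ is closed under convolution.} Let $\lambda_i\to\lambda_\rho$ and
$\lambda'_j\to\lambda_{\rho'}$ be ergodic self-joinings. Choose a triple
$(p,q,r)$ such that $O(p,q)$ carries $\lambda_i$ and $O(q,r)$ carries
$\lambda'_j$, and let $\nu_{ij}$ be the invariant measure on $O(p,q,r)$. Fix
$i$. A limit point of $\nu_{ij}$, as $j\to\infty$, is the law of a triple
$(p,q,qg)$, in which $(p,q)$ has law $\lambda_i$ and $g$ is a $T$-invariant
function with law $\rho'$. As $\lambda_i$ is ergodic, $g$ is independent of
$(p,q)$. The law of $(p,qg)$ is a limit of ergodic self-joinings, and as
$i\to\infty$ it tends to $\lambda_{\rho*\rho'}$.

\emph{The point mass $\delta_e$ is isolated in $\Rcal$.} For $\rho\in\Rcal$,
Schur's lemma gives $\int\Ad g\,d\rho=c(\rho)I$ with $c(\rho)\in[-1,1]$. In the
Hilbert--Schmidt norm,
\[
\int\|\Ad g-I\|_{HS}^2\,d\rho=2(1-c(\rho))\dim G .
\]
So $\rho\to\delta_e$ iff $c(\rho)\to1$. Suppose $c=c(\rho)<1$. Then for some $g$
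in the support of $\rho$, $\Ad g$ has an eigenvalue $e^{i\varphi}$ with
$\sqrt{2(1-c)}\le\varphi\le\pi$. Choose an integer $l$ with
$l\varphi\in[\pi/3,\pi]$. Then $l\le3/\sqrt{1-c}$, and
\[
\|\Ad g^l-I\|\ge1,\qquad 1-c(\rho^{*l})=1-c^l\le l(1-c)\le3\sqrt{1-c}.
\]
Here $\rho^{*l}\in\Rcal$, and $g^l$ lies in its support. On the other hand, by
Lemma \ref{rigid}, if $\rho'\in\Rcal$ is close enough to $\delta_e$ then
$\lambda_{\rho'}$ is carried by an arbitrarily small neighborhood of the
diagonal. Hence $c$ cannot be close to $1$.

We can therefore choose $\eta_0$ so that $\delta_e$ is the only $\rho\in\Rcal$
for which $\lambda_\rho$ is carried by $\Delta_{\eta_0}$. Suppose that
$(p_j,q_j)\in R_0\cap\Delta_{\eta_0}$ and $D(\pi p_j,\pi q_j)\to0$. Every limit
point of the measures $\lambda_{O(p_j,q_j)}$ is some $\lambda_\rho$ carried by
$\Delta_{\eta_0}$. These measures are invariant under the diagonal action of
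$G$, so $\rho$ is conjugation invariant. Thus $\rho=\delta_e$, and
$D(p_j,q_j)\to0$ by Lemma \ref{rigid}.
\end{proof}

\begin{lem}\label{local}
For all sufficiently small $\eta$ the set $\Delta_\eta$ is coherent.
\end{lem}

\begin{proof}
We first note that if $E,F\subset P\times P$ are unions of minimal sets, then so
is $E\circ F$, and
\begin{equation}\label{closure}
\overline E\circ\overline F\subset\overline{E\circ F}.
\end{equation}
Indeed, the two projections of a minimal set $O$ onto $P$ are open. So
$\overline E\circ O\subset\overline{E\circ O}$ and
$O\circ\overline F\subset\overline{O\circ F}$. The first inclusion gives
$\overline E\circ F\subset\overline{E\circ F}$. Now apply the second to the
minimal subsets of $\overline E$.

If $(p,q)\in\Delta_\eta$ and $(g,g')\in M(O(p,q))$, then $d(qg,qg')\le2\eta$. So
for small $\eta$ we have $\Delta_\eta\subset R$, and $\theta$ is uniformly close
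to the identity on $\Delta_\eta$. An automorphism close to the identity is
conjugation by an element close to $e$. Thus, given $\eta_1>0$, for small $\eta$
we have
\[
\Delta_\eta\subset\{(p,qg):(p,q)\in R_0\cap\Delta_{\eta_1},\ g\in G\}.
\]
If $R_0\cap\Delta_{\eta_1}$ is closed, the set on the right is coherent. So it
is enough to find one $\eta_1>0$ for which it is closed.

Fix $\eta\le\eta_0/3$ so small that $\Delta_\eta\subset R$, and that no $g\ne e$
satisfies $d(p,pg^l)\le\eta$ for all $p$ and all $l\ge1$. Let $\delta$ be given
by Lemma \ref{gap}. Choose a nilflow factor $W$ of $B$ and $\delta'>0$ such that
points of $B$ with $\delta'$-close images in $W$ are $\delta$-close. Choose
$\eta_1\le\eta$ such that pairs in $\Delta_{\eta_1}$ project to pairs in $W$
with $D\le\delta_W$.

Let $(p_j,q_j)\in R_0\cap\Delta_{\eta_1}$ converge to $(p,q)$. By Lemma
\ref{nilgeo}(i), $O(p_j,q_j)$ projects onto the graph of an automorphism $a_j$
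of $W$, and we may assume that the $a_j$ converge uniformly. Put
\[
E_n=\bigcup_{j\ge n}O(p_j,q_j),\qquad
F_n=E_n^{-1}\circ E_n\subset R_0\cap\Delta_{2\eta}.
\]
Fix $l$. For large $n$, every product of at most $l$ maps $a_ja_{j'}^{-1}$ with
$j,j'\ge n$ is uniformly $\delta'$-close to the identity. So for $i\le l$ the
pairs in $F_n^i$ project to pairs in $B$ with $D\le\delta$. Lemma \ref{gap} now
gives $F_n^i\subset\Delta_\eta$ by induction on $i\le l$, because
$\Delta_\eta\circ\Delta_{2\eta}\subset\Delta_{\eta_0}$.

Let $h\in G$ and $g=h^{-1}\theta_{p,q}(h)$. For every $n$, the set
$\overline{E_n}$ contains $(ph,qh)=\lim(p_jh,q_jh)$. It also contains $O(p,q)$,
hence $(ph,qhg)$. By \eqref{closure}, $(qh,qhg)\in\overline{F_n}$. So
$\overline{F_n}$ contains the graph of $g$, which is a minimal set. By
\eqref{closure} again, the graph of $g^l$ lies in $\overline{F_n^l}$, and for
large $n$ this is contained in $\Delta_\eta$. As $l$ is arbitrary, $g=e$. Thus
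$\theta_{p,q}=\id$.
\end{proof}

\begin{prop}\label{sigma}
There are coherent sets $K_1\subset K_2\subset\cdots$ such that every minimal
subset of $R$ is contained in one of them. They can be taken symmetric,
$G\times G$-invariant and containing the diagonal.
\end{prop}

\begin{proof}
Let $O\subset R$ be a minimal set. We will find a coherent set which contains
every minimal set that is close enough to $O$ in the Hausdorff metric. The first
assertion then follows from Lindel\"of's theorem. For the second, add inverses
and the diagonal, and compose on both sides with the coherent set $P\times_BP$.
The idea is to apply Lemma \ref{local} to a factor of $P$ adapted to $O$.

Let $J\subset B\times B$ be the image of $O$, and write $B=\varprojlim W_m$ with
$W_m$ nilflows. Apply Lemma \ref{nilgeo}(ii) to the image of $J$ in
$B\times W_m$, obtaining a factor $W'_m$ of $W_m$. Let
$\beta_m:B\to\prod_{i\le m}W'_i$ and $\beta:B\to\prod_iW'_i$ be the natural
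maps. Then $B'=\beta(B)$ is a pro-nilflow, and:
\begin{enumerate}
\item[(1)] if $(x,y)\in J$ and $\beta y'=\beta y$, then $(x,y')\in J$;
\item[(2)] for each $m$ the map $(\id\times\beta_m)J\to B$ is finite to one.
\end{enumerate}
The map in (2) is a homomorphism of minimal distal flows. So it is open, and its
fibers all have the same cardinality. Hence distinct points in one of its fibers
are uniformly separated.

Write $q\sim q'$ if $\beta\pi q=\beta\pi q'$ and $q,q'\in O[p]$ for some $p$.
This is a closed relation, and it is contained in $R_0$ because $\theta$ is
constant on $O$. Given $q$, and $y'$ with $\beta y'=\beta\pi q$, choose $p$ with
$q\in O[p]$. By (1), $O$ has a point over $(\pi p,y')$. Moving it by an element
of $M(O)$, we find $q'\in O[p]$ over $y'$. Since an $R_0$-class meets each fiber
at most once, it follows that
\[
q\sim q'\iff (q,q')\in R_0\ \text{ and }\ \beta\pi q=\beta\pi q' .
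\]
So $\sim$ is a closed equivalence relation, invariant under $T$ and $G$, and
$P'=P/{\sim}$ is an admissible $G$-extension of $B'$. Let $\gamma:P\to P'$ be
the quotient map. Choose $\eta$ so that the set
$\Delta'_\eta\subset P'\times P'$ of Lemma \ref{local} is coherent. By
\eqref{pull} the set
\[
K=O\circ(\gamma\times\gamma)^{-1}(\Delta'_\eta)
\]
is coherent. We claim that for small $\ep$, $K$ contains every pair $(p,q)$
whose orbit stays within $\ep$ of $O$.

If $r,r'\in O[p]$ and $\beta\pi r=\beta\pi r'$, then $\gamma r=\gamma r'$. By
compactness there is therefore an $m$ such that, for all $p$,
\[
r,r'\in O[p]\ \text{ and }\ \beta_m\pi r=\beta_m\pi r'
\quad\Longrightarrow\quad d(\gamma r,\gamma r')\le\eta/2 .
\]
The map $p\mapsto O[p]$ is continuous. So if $\ep$ is small, there are points
$r_n\in O[T^np]$ which are as close as we please to $T^nq$, uniformly in
$n\in\Z$. Then $Tr_n$ and $r_{n+1}$ are close points of $O[T^{n+1}p]$. By the
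separation noted after (2), they have the same image under $\beta_m\pi$. Hence
so do $T^nr_0$ and $r_n$, for every $n\in\Z$. Thus
\[
d(\gamma T^nr_0,\gamma T^nq)\le\eta/2+d(\gamma r_n,\gamma T^nq)\le\eta ,
\]
and $(p,q)\in K$.
\end{proof}

\begin{lem}\label{null}
$(\mu\times\mu)(R)=0$.
\end{lem}

\begin{proof}
Define $\Theta:P\times P\to\operatorname{End}(\gfr)$ to be $\theta$ on $R$ and
$0$ elsewhere. It is bounded and $T\times T$-invariant, and it is Borel by
Proposition \ref{sigma}. So its entries lie in the closed span of the products
$f_1(p)f_2(q)$ of eigenfunctions of $(P,\mu)$. The group $G$ acts on each
eigenspace by a character, hence trivially. Thus for every $g$ we have
$\Theta(p,q)=\Theta(p,qg)=\Ad(g^{-1})\Theta(p,q)$ a.e. Averaging over $G$ gives
$\Theta=0$ a.e.
\end{proof}

Fix a point $p_0$ whose $R$-class is null. Fix also $v\in\gfr$ with $|v|\le1$
and $\exp v\ne e$.

\begin{lem}\label{bump}
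Let $K$ be one of the sets $K_n$, and let $\ep>0$. There is a continuous map
$\xi:P\to\gfr$ such that $\xi(pg)=\Ad(g^{-1})\xi(p)$, $\xi(p_0)=v$,
$\mu\{\xi\ne0\}<\ep$, and
\[
|\xi(q)-\theta_{p,q}\,\xi(p)|\le\ep\qquad\text{for all }(p,q)\in K .
\]
\end{lem}

\begin{proof}
Take an integer $l\ge4/\ep$. Put $C_0=p_0G$ and $C_j=K^j[p_0]$ for $j\ge1$.
These sets are compact, $G$-invariant and null. On $C_{l+1}$ define
$\zeta(q)=\theta_{p_0,q}v$. As $K^{l+1}$ is coherent, $\zeta$ is continuous.
Moreover $\zeta(q)=\theta_{p,q}\zeta(p)$ for all $p,q\in C_{l+1}$. Extend
$\zeta$ continuously to $P$ with $|\zeta|\le1$, and average over $G$ so that
$\zeta(pg)=\Ad(g^{-1})\zeta(p)$ everywhere. By compactness there is an open
$G$-invariant set $U_{l+1}\supset C_{l+1}$ with $\mu(U_{l+1})<\ep$ and
\[
|\zeta(q)-\theta_{p,q}\zeta(p)|\le\ep/2
\qquad\text{on }K\cap(U_{l+1}\times U_{l+1}).
\]

For $j=l,l-1,\dots,0$ choose an open $G$-invariant set $U_j\supset C_j$ with
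$K[\overline{U_j}]\subset U_{j+1}$. For $0\le j<l$ let $b_j:P\to[0,1]$ be
continuous, $G$-invariant, equal to $1$ on $U_j$ and equal to $0$ off $U_{j+1}$.
Put $b=\frac1l\sum b_j$. If $(p,q)\in K$, then $b_j(p)\ne b_j(q)$ for at most
two values of $j$, so $|b(p)-b(q)|\le2/l\le\ep/2$. If in addition $b(p)$ or
$b(q)$ is nonzero, then both points lie in $U_{l+1}$. Hence $\xi=b\zeta$ has the
required properties.
\end{proof}

\begin{thm}\label{simple}
An admissible extension $P$ is not a multiplier.
\end{thm}

\begin{proof}
Let $\xi_n$ be given by Lemma \ref{bump} for $K_n$ and a number
$\ep_n\le2^{-n}$, and put
\[
u_n=\exp\xi_1\cdot\exp\xi_2\cdots\exp\xi_n .
\]
This is a continuous gauge, and $u_n(p_0)=\exp(nv)$. Let $V_n$ be a neighborhood
of $p_0$, of diameter at most $1/n$, on which $u_n$ is within $1/n$ of
$\exp(nv)$. We choose the numbers $\ep_n$ inductively, so that
$\sum_{i>n}\ep_i<\mu(V_n)$ for every $n$.

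By the Borel--Cantelli lemma, $u_n(p)$ is eventually constant on a $G$-invariant
set of full measure. So $u_n$ converges a.e.\ to a gauge $u$, and $u=u_n$ on a
subset of $V_n$ of positive measure. If $u$ were essentially continuous, the
sequence $\exp(nv)$ would converge. This is impossible, as $\exp v\ne e$.

It remains to show that $u$ is compatible. For $(p,q)\in R$ put
\[
h_n(p,q)=u_n(q)\,\theta_{p,q}(u_n(p))^{-1}.
\]
The metric on $G$ is bi-invariant and $\exp$ is $1$-Lipschitz. So the distance
between $h_n(p,q)$ and $h_{n-1}(p,q)$ is at most
$|\xi_n(q)-\theta_{p,q}\xi_n(p)|$. Hence the $h_n$ converge uniformly on each
$K_m$, and therefore on each minimal subset of $R$.

Let $\Omega\subset P^r$ be minimal. For $j\le r$ let $i(j)$ be the least index
with $(p_{i(j)},p_j)\in R$; it does not depend on $p\in\Omega$. By
\eqref{mackey} the element
$\bigl(\theta_{p_{i(j)},p_j}(u_n(p_{i(j)}))\bigr)_j$ lies in $M(\Omega)$. So
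\[
(u_n(p_j))_j\,M(\Omega)=\bigl(h_n(p_{i(j)},p_j)\bigr)_j\,M(\Omega).
\]
The right hand side is continuous and converges uniformly on $\Omega$. The left
hand side converges a.e.\ to $U_\Omega$. Thus $u$ is compatible, and
Proposition \ref{gauge} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Pro-nilflows are multipliers by Theorem \ref{nilmult}. The converse follows from
Proposition \ref{reduce}, together with Theorems \ref{circle} and \ref{simple}.
\end{proof}

\section{Strictly ergodic enveloping groups on tori}\label{sec-tori}

\begin{proof}[Proof of Theorem \ref{tori}(i)]
If $f=\partial v+c$, the flow $X$ is conjugate to an affine skew product, which
is a nilflow. Suppose that $f$ is not of this form. For $s,t\in\T$ put
\[
F_{s,t}(x)=f(x+s+t)-f(x+s)-f(x+t)+f(x).
\]
The skew product $\T\times_{F_{s,t}}\T$ over the rotation by $\alpha$ is a
factor of a subflow of $X^4$. We will find $s,t$ and an unbounded $V\in L^2(\T)$
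with $\partial V=F_{s,t}$. By Lemmas \ref{cont} and \ref{real}(ii) this shows
that $X\notin\Ucal$. Subtracting a constant from $f$ does not change $F_{s,t}$,
so we assume that $f$ has mean zero. From now on $T$ is the rotation.

For $m,n\ge0$ let
\[
V(m,n)=S_mf\circ T^n-S_mf=\sum_{a<m}\sum_{b<n}(\partial f)\circ T^{a+b}.
\]
Then $V(m,n)=V(n,m)$ and $\partial V(m,n)=F_{m\alpha,n\alpha}$, and
\begin{multline}\label{rect}
V(m'+m,n'+n)=V(m',n')+V(m,n)\circ T^{m'+n'}\\
+V(m',n)\circ T^{n'}+V(m,n')\circ T^{m'}.
\end{multline}
For fixed $m',n'$ the last two terms tend uniformly to $0$ as
$m\alpha,n\alpha\to0$.

Given $r,\ep>0$, there are $m,n$ with $\|m\alpha\|,\|n\alpha\|<\ep$ and
$r<\|V(m,n)\|_\infty<2r$. Indeed, by the Gottschalk--Hedlund theorem the
functions $S_mf$ are unbounded. So they are unbounded along the syndetic set
$\{m:\|m\alpha\|<\ep\}$. As they have mean zero, for some such $m$ the
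continuous function $t\mapsto\|S_mf(\cdot+t)-S_mf\|_\infty$ exceeds $2r$
somewhere in $(-\ep,\ep)$. It vanishes at $0$, and the points $n\alpha$ are
dense.

Choose $m_j,n_j$ in this way, for $r=1/j$ and $\ep=\ep_j\le2^{-j}$. Let
$M_j=m_1+\dots+m_j$, $N_j=n_1+\dots+n_j$ and $V_j=V(M_j,N_j)$. By \eqref{rect},
$V_j=V_{j-1}+v_j+r_j$, where $v_j$ is a translate of $V(m_j,n_j)$. The function
$v_j$ has mean zero, $\|v_j\|_\infty<2/j$, and its oscillation exceeds $1/j$.
Let $g_j$ be a continuous function with $\|g_j\|_1\le2$ and
$\langle V_j,g_j\rangle\ge\osc V_j-1$.

As $\ep_j\to0$, with the earlier choices fixed, $r_j$ and $\partial v_j$ tend
uniformly to $0$. So $v_j$ tends weakly to $0$. By minimality, on any given arc
$v_j$ comes arbitrarily close to its maximum and to its minimum. We can
therefore take $\ep_j$ so small that $\|r_j\|_\infty\le2^{-j}$,
\[
\osc V_j\ge\osc V_{j-1}+\frac1{2j},\qquad
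|\langle v_j,v_i\rangle|+|\langle v_j,g_i\rangle|\le2^{-j}\quad(i<j).
\]
Then $V_j$ converges in $L^2$ to some $V$, and
$\langle V,g_i\rangle\ge\osc V_i-4\to\infty$. So $V$ is not essentially bounded.
Finally $\partial V=F_{s,t}$, where $s=\lim M_j\alpha$ and $t=\lim N_j\alpha$.
\end{proof}

The cocycle in part (ii) is the real part of the Weyl sums cocycle; see
\cite{Fa}. Write $\alpha=\sqrt2$ and $e(t)=e^{2\pi it}$. We use two classical
results. By Hardy and Littlewood \cite{HL}, since $\alpha/2$ has bounded partial
quotients,
\begin{equation}\label{hl}
\sup_x\Bigl|\sum_{m<l}e(m^2\alpha/2+mx)\Bigr|=O(\sqrt l).
\end{equation}
By Moore and Schmidt \cite{MS}, if $F$ is a real function on an ergodic system
and $sF\pmod1$ is a measurable coboundary for every $s\in\R$, then $F$ is a
measurable real coboundary.

\begin{lem}\label{weyl}
Let $Y$ be the nilflow $T(x,y)=(x+\alpha,y+x)$ on $\T^2$. Let $J\subset Y^n$ be
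minimal, let $k\in\Z^n$, and put $F=\sum k_i\cos2\pi y_i$. If $F\pmod1$ is a
measurable coboundary on $J$, then $F=\partial v$ with $v\in C(J,\R)$.
\end{lem}

\begin{proof}
The differences $\beta_i=x_i-x_1$ are constant on $J$. Let $\sigma_\varphi$ be
the map which adds $\varphi$ to all the $y_i$. The image of $J$ under
$(x_i,y_i-y_1)_i$ is a rotation. Over it, $J$ is an extension by the closed
group of those $\sigma_\varphi$ which preserve $J$. If this group had finite
order $m$, then $e(my_1)$ would be a function on the rotation. This is
impossible, because the translates of $e(my_1)$ under $T$ are orthogonal. So
every $\sigma_\varphi$ is an automorphism of $J$. Since
\[
F\circ\sigma_\varphi+F\circ\sigma_{-\varphi}=2\cos(2\pi\varphi)\,F,
\]
$sF\pmod1$ is a coboundary for $|s|\le2$, and hence for all $s$. By the
Moore--Schmidt theorem $F$ is a real coboundary. So the distributions of the
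sums $S_lF$ are tight.

The function $(e(y_i)\circ T^m)\,\overline{e(y_j)}$ is a continuous
eigenfunction with eigenvalue $e(\beta_i-\beta_j+m\alpha)$. It is constant if
this eigenvalue is $1$, and has integral zero otherwise. Let $I$ index a set of
representatives for the $\beta_i$ modulo $\Z\alpha$. Then
\[
F=F_0+\partial v,\qquad F_0=\operatorname{Re}\sum_{j\in I}c_je(y_j),
\]
with $v$ continuous and $c_j\in\mathbb C$, and the functions $e(y_j)\circ T^m$,
$j\in I$, $m\in\Z$, are orthonormal. By the invariance under $\sigma_\varphi$
they are also orthogonal to their conjugates. Thus
$\|S_lF_0\|_2^2=\frac l2\sum|c_j|^2$, while $\|S_lF_0\|_\infty=O(\sqrt l)$ by
\eqref{hl}. If some $c_j\ne0$, then $|S_lF_0|$ is of order $\sqrt l$ on a set
whose measure is bounded below. This contradicts tightness, so $F_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}(ii)]
The flow $X$ is a $\T$-extension of $Y$. Let $\Omega\subset X^n$ be a minimal
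set over $J\subset Y^n$, and suppose that the Haar lift of $\lambda_J$ to
$\Omega$ is not ergodic. Then there is a $k\in\Z^n$, nontrivial on $M(\Omega)$,
for which $F=\sum k_i\cos2\pi y_i$ is a measurable coboundary modulo $1$. By
Lemma \ref{weyl}, $F=\partial v$ with $v$ continuous. The function
$\sum k_iz_i-v \pmod 1$ is continuous and invariant, so it is constant on
$\Omega$. But then $k$ is trivial on $M(\Omega)$, a contradiction. By
Furstenberg's theorem $\Omega$ is uniquely ergodic, and so $X\in\Ucal$.

The function $\cos2\pi y$ has mean zero and $\|S_l\cos2\pi y\|_2^2=l/2$. So no
nonzero multiple of it has the form $\partial v+c$ with $v$ continuous. By Lemma
\ref{weyl} with $n=1$, no nonzero integer multiple of it is a coboundary modulo
$1$, and hence $X$ is minimal. By Lemma \ref{real}(i), applied to $h=z$, the
flow $X$ is not a pro-nilflow.
\end{proof}

\end{document}
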